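# Exact values and sharp bounds for the Ramsey numbers $R(K_{m,n},K_{m,n})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ramsey number $R(K_{m,n},K_{m,n})$ for fixed $m$ and large $n$. We prove that $R(K_{3,n},K_{3,n})\le 8n-7$ for all large $n$, with equality if and only if there is a symmetric Hadamard matrix of order $4n-4$. This gives infinitely many exact values, and for each of them we describe all extremal Ramsey graphs. For every $m\ge 4$ we prove that $R(K_{m,n},K_{m,n})=2^mn-\Theta(\sqrt n)$.

**Keywords:** Ramsey number, complete bipartite graph, Hadamard matrix, Paley graph, extremal Ramsey graph

## 1 Introduction

Throughout, a *colouring* assigns red or blue to each edge of a complete graph. The *Ramsey number* $R(G)=R(G,G)$ is the least $N$ for which every colouring of $K_N$ contains a monochromatic copy of $G$. A colouring of $K_N$ without such a copy is a *$(G;N)$-graph*, and it is *extremal* if $N=R(G)-1$. We take $G$ to be the complete bipartite graph $K_{m,n}$. A colouring avoids $K_{m,n}$ exactly when any $m$ vertices have at most $n-1$ common neighbours in each colour.

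The counting argument of Kővári, Sós and Turán [11], applied to Ramsey numbers by Chung and Graham [4], gives $R(K_{m,n})\le 2^mn+O_m(1)$. Paley graphs give $R(K_{m,n})\ge 2^mn-O_m(\sqrt n)$ for suitable $n$ (see [3, 17]).

For $m=2$ counting is sharp. Exoo, Harborth and Mengersen [6] showed that $R(K_{2,n})\le 4n-2$, with equality if and only if a strongly regular graph with parameters $(4n-3,2n-2,n-2,n-1)$ exists.

For $3\le m\le n$ we know of only three exact values. Harborth and Mengersen [8] proved that $R(K_{3,3})=18$. Goedgebeur and Van Overberghe [7] found block-circulant graphs that meet the semidefinite programming bounds of Lidický and Pfender [12], and so obtained $R(K_{3,4})=25$ and $R(K_{3,5})=33$. Further bounds are collected in Radziszowski's survey [15].

The last two values both equal $8n-7$. We show that this formula is the general rule: **for large $n$ we have $R(K_{3,n})\le 8n-7$, and equality holds if and only if a symmetric Hadamard matrix of order $4n-4$ exists.** We also show that no formula $2^mn+O(1)$ can hold for larger $m$, because **$R(K_{m,n})=2^mn-\Theta(\sqrt n)$ for every fixed $m\ge4$.**

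Our contribution lies in the upper bounds and the classification. The Hadamard construction is a symmetric version of one that Beineke and Schwenk [2] used for colourings of $K_{N,N}$, a problem studied further by Irving [10]. Symmetric Hadamard matrices also occur in the work of Lortz and Mengersen [13] on $R(K_{2,a},K_{2,b})$. Our proofs use two ideas from the theory of spherical codes: the positivity of entrywise powers of a Gram matrix [5], and Rankin's treatment of pairwise obtuse vectors [16].

Section 2 contains the upper bounds and the classification of extremal graphs. Section 3 gives the constructions and combines them with Section 2 to obtain the main results, Theorems 10 and 12. Section 4 lists open problems.

## 2 Upper bounds and extremal graphs

### 2.1 Definitions and preliminaries

Fix a colouring of $K_N$ with vertex set $V$. We use the following notation.

- $S$ is the symmetric matrix with $S_{xy}=1$ if $xy$ is red, $S_{xy}=-1$ if $xy$ is blue, and $S_{xx}=0$. Its row $x$ is $f_x$, and $\|S\|$ is its operator norm.
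- $\Gamma_r(T)$ and $\Gamma_b(T)$ are the common red and blue neighbourhoods of $T\subseteq V$. Their sizes are $r(T)$ and $b(T)$. We write $r(xy)$ for $r(\{x,y\})$, and so on.
- $d_x=\sum_vS_{vx}$, $\ c_{xy}=\sum_vS_{vx}S_{vy}$ and $t_{xyz}=\sum_vS_{vx}S_{vy}S_{vz}$. The vector $(d_x)$ is denoted by $d$ and its mean by $\bar d$.
- $a^+=\max(a,0)$ and $a^-=\max(-a,0)$.

Implied constants depend only on $m$. We have $r(x)=(N-1+d_x)/2$ and, for $x\ne y$,
$$r(xy)+b(xy)=\frac{N-2+c_{xy}}2,\qquad r(xy)-b(xy)=\frac{d_x+d_y}2-S_{xy}.\tag{1}$$
Expanding both sides shows that
$$\sum_{u,v\in V}c_{uv}^3=\sum_{x,y,z\in V}t_{xyz}^2.\tag{2}$$

A *Hadamard matrix* of order $h$ is an $h\times h$ matrix $H$ with entries $\pm1$ and $HH^T=hI$. If $H$ is symmetric, its *double* is the colouring of $K_{2h}$ given by the off-diagonal entries of
$$\begin{pmatrix}H&-H\\-H&H\end{pmatrix}.$$

We first show that a bound on $m$-sets passes to smaller sets.

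**Lemma 1.** *Let $m\ge2$ and $\eta\ge1$. Suppose that $r(T),b(T)\le 2^{-m}N+\eta$ for all $T$ of size $m$. Then $r(T),b(T)\le2^{-j}N+O(\eta)$ for all $T$ of size $j$, where $1\le j\le m$.*

*Proof.* Let $|T|=j$. Counting pairs $(x,T')$ with $T\subseteq T'$, $|T'|=m$ and $x\in\Gamma_r(T')$ gives
$$\sum_{x\in\Gamma_r(T)}\binom{r(x)-j}{m-j}\le\binom{N-j}{m-j}\left(2^{-m}N+\eta\right).$$
The ratio of the two binomial coefficients is $2^{j-m}(1+d_x/N)^{m-j}+O(1/N)$. By Bernoulli's inequality,
$$r(T)+\frac{m-j}N\sum_{x\in\Gamma_r(T)}d_x\le2^{-j}N+O(\eta).\tag{3}$$
The same holds in blue with $-d_x$ in place of $d_x$. For $T=\{v\}$ the two inequalities together read
$$|d_v+(m-1)\bar d|+\frac{m-1}N(Sd)_v\le O(\eta).$$
Sum over $v$. Since $\sum_v(Sd)_v=\sum_xd_x^2\ge0$, we obtain $\sum_v|d_v+(m-1)\bar d|=O(\eta N)$. It follows that $\bar d=O(\eta)$, and then that $\sum_v|d_v|=O(\eta N)$. Substituting this into (3) and its blue version proves the lemma. ∎

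### 2.2 Quadruple constraints

**Theorem 2.** *For every $m\ge4$ there is an $\varepsilon>0$ such that $R(K_{m,n})\le2^mn-\varepsilon\sqrt n$ for all large $n$.*

*Proof.* Suppose that the hypothesis of Lemma 1 holds with $1\le\eta\le\sqrt N$, and that $N$ is large. It suffices to show that $\eta=\Omega(\sqrt N)$.

Choose $x_1,\dots,x_4\in V$ independently and uniformly at random. Put
$$C_{ij}=c_{x_ix_j},\qquad Q=\sum_vS_{vx_1}S_{vx_2}S_{vx_3}S_{vx_4}.$$
By Lemma 1 and (1), $C_{ij}\le O(\eta)$ whenever $x_i\ne x_j$. If the four vertices form a set $T$ of size four, then $8(r(T)+b(T))=N+\sum_{i<j}C_{ij}+Q+O(1)$. In that case Lemma 1 gives
$$Q^+\le O(\eta)+\sum_{i<j}C_{ij}^-.\tag{4}$$
Direct expansion yields
$$\mathbb EQ^2=\sum_{u,v}\frac{c_{uv}^4}{N^4}\ge\frac N2,\qquad \mathbb EQ^3=\sum_{u,v,w}\frac{t_{uvw}^4}{N^4}\ge0,\qquad \mathbb E[C_{12}Q^2]=\sum_{u,v,w}\frac{t_{uvw}^2c_{uv}^2}{N^4}\ge0.\tag{5}$$

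We next bound the effect of repeated vertices. By (2) we have $\mathbb EC_{12}^3\ge0$, so
$$\mathbb E|C_{12}|^3\le2\,\mathbb E(C_{12}^+)^3=O(N^2+\eta^3)=O(N^2).$$
Hence $\mathbb EC_{12}^2=O(N^{4/3})$. The event $x_1=x_2$ has probability $1/N$, and on it $Q=C_{34}+O(1)$. Therefore tuples with a repeated vertex contribute $O(N)$ to $\mathbb E|Q|^3$. Using the last part of (5), we also get
$$\mathbb E[C_{12}^-Q^2]\le\mathbb E[C_{12}^+Q^2]\le O(\eta)\,\mathbb EQ^2+O(N^{4/3}).$$
By symmetry this bound holds for every $C_{ij}$. Multiply (4) by $Q^2$ and use $\mathbb EQ^3\ge0$ to obtain
$$(\mathbb EQ^2)^{3/2}\le\mathbb E|Q|^3\le2\,\mathbb E(Q^+)^3\le O(\eta)\,\mathbb EQ^2+O(N^{4/3}).$$
Dividing by $\mathbb EQ^2\ge N/2$ gives $\sqrt{N/2}\le O(\eta)+O(N^{1/3})$, as required. ∎

### 2.3 Triple constraints

For the rest of Section 2, let $k=n-1$ and consider a $(K_{3,n};N)$-graph with $N=8k+e$, where $e\in\{0,1\}$. Asymptotic notation refers to $k\to\infty$ and is uniform over all such graphs. A property holds for *almost all* pairs of a given kind if it fails for only $o(N^2)$ of them.

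Lemma 1 with $\eta=1$, together with (1), gives
$$d_x=O(1),\qquad r(xy),\,b(xy)\le2k+O(1),\qquad c_{xy}\le O(1)\qquad(x\ne y).\tag{6}$$
Since $\sum_yc_{xy}=(Sd)_x=O(N)$, it follows that
$$\sum_y|c_{xy}|=O(N),\qquad\text{and hence}\qquad\|S\|^2=\|S^2\|=O(N).\tag{7}$$
In particular the colouring is *balanced*: for all $X,Y\subseteq V$, the numbers of red and blue pairs in $X\times Y$ differ by $O(N^{3/2})$.

For distinct $x,y,z$, the numbers $8r(xyz)$ and $8b(xyz)$ equal $N+c_{xy}+c_{xz}+c_{yz}\pm t_{xyz}+O(1)$. Both are at most $N$, so
$$|t_{xyz}|\le|c_{xy}|+|c_{xz}|+|c_{yz}|+O(1).\tag{8}$$
Finally, put $a_y=c_{xy}^-$. By (6) and (7),
$$0\le\Big\|Nf_x+\sum_{y\ne x}a_yf_y\Big\|^2\le N^3-N\sum_ya_y^2+O(N^2),$$
and therefore
$$\sum_y(c_{xy}^-)^2\le N^2+O(N).\tag{9}$$

Define $\Delta_x=N-\max_yc_{xy}^-$, so that $\Delta_x\ge2$. If $\Delta_x\le N/10$, then (9) shows that there is a unique vertex $x'$ with $c_{xx'}\le-9N/10$. We call $x'$ the *partner* of $x$. In this case $x$ is also the partner of $x'$ and $\Delta_{x'}=\Delta_x$. By (1),
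$$r(xx')+b(xx')=(\Delta_x-2)/2.$$
So $\Delta_x$ measures how far $x$ and $x'$ are from having complementary neighbourhoods. The key step is that this quantity is bounded on average.

**Lemma 3.** $\sum_x\Delta_x=O(N)$.

*Proof.* Put $\mathcal D=\sum_x\Delta_x\ge 2N$. By (9),
$$\sum_yc_{xy}^3\ge(N-1)^3-(N-\Delta_x)\big(N^2+O(N)\big)\ge N^2\Delta_x-O(N^2).$$
So both sides of (2) are at least $N^2\mathcal D-O(N^3)$.

We now bound the right side of (2) from above. Terms with a repeated index are $O(1)$. Assign every other triple to one of its pairs $xy$ with $|c_{xy}|$ largest. By (8), the triples assigned to $xy$ contribute $O(N+Nc_{xy}^2)$. They also contribute $O(N^2)$, because $(t_{xyz})_z$ is the image under $S$ of a vector of length at most $\sqrt N$. Hence
$$N^2\mathcal D=O\Big(N^3+\sum_{x\ne y}\min(N^2,Nc_{xy}^2)\Big).\tag{10}$$

Let $L\ge1$ be a constant to be chosen. The implied constants below do not depend on $L$. Call $x$ *light* if $\Delta_x\le L\sqrt N$, and *heavy* otherwise. For large $N$ the light vertices split into pairs of partners. We distinguish three kinds of terms in (10).

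*Terms with a heavy vertex.* For heavy $x$, (7) gives
$$\sum_{y}\min(N^2,Nc_{xy}^2)\le N^{3/2}\sum_y|c_{xy}|=O(N^{5/2})=O(N^2\Delta_x/L).$$
These terms total $O(N^2\mathcal D/L)$.

*Terms with two light partners.* These total $O(N^3)$.

*Terms with two other light vertices.* For a light pair $P=\{x,x'\}$ put $g_P=f_x+f_{x'}$. Let $\gamma_{PP'}=\langle g_P,g_{P'}\rangle$, so that $\gamma_{PP}=2\Delta_x-2$. For $P\ne P'$, the number $\gamma_{PP'}$ is the sum of the four numbers $c_{xy}$ with $x\in P$ and $y\in P'$, each of which is at most $O(1)$. Thus $\gamma_{PP'}\le O(1)$ and $|c_{xy}|\le\gamma_{PP'}^-+O(1)$.

By (7) we have $\sum\gamma_{PP'}^-=O(N^2)$. The entrywise cube of a Gram matrix is positive semidefinite, so $\sum_{P,P'}\gamma_{PP'}^3\ge0$. It follows that
$$\sum(\gamma_{PP'}^-)^3\le\sum_P\gamma_{PP}^3+O(N^2)=O(L^2N\mathcal D).$$
The Cauchy–Schwarz inequality now gives $\sum(\gamma_{PP'}^-)^2=O(LN^{3/2}\mathcal D^{1/2})$. So these terms total $O(N^3+LN^{5/2}\mathcal D^{1/2})$.

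Altogether, (10) becomes $\mathcal D=O\big(N+\mathcal D/L+L\sqrt{N\mathcal D}\big)$. Taking $L$ to be a large enough constant gives $\mathcal D=O(N)$. ∎

We keep this value of $L$. By Lemma 3, only $O(\sqrt N)$ vertices are heavy.

**Theorem 4.** *For all large $n$ we have $R(K_{3,n})\le8n-7$. Moreover, in a $(K_{3,n};8k)$-graph,*
$$r(yz)=2k\ \text{ for almost all blue }yz,\qquad b(yz)=2k\ \text{ for almost all red }yz.\tag{11}$$

*Proof.* Let $y,z$ be distinct light vertices that are not partners, and put $A=\Gamma_r(yz)$. Count the red edges between $A$ and the vertices $w\ne y,z$, with edges inside $A$ counted twice. Each $w$ accounts for $r(yzw)\le k$ of them, and $w=y'$ and $w=z'$ account for only $O(\sqrt N)$. Hence
$$\frac{N-5}2|A|+\frac12\sum_{v\in A}d_v\le k(N-4)+O(\sqrt N).$$
With $D=\operatorname{diag}(d)$,
$$4\sum_{v\in A}d_v=N\bar d+(Sd)_y+(Sd)_z+(SDS)_{yz}+O(1).$$
By (6) and (7), the squared entries of $Sd$ sum to $O(N^2)$, and those of $SDS$ sum to $O(N^3)$. So the right side is $N\bar d+o(N)$ for almost all pairs. Arguing in the same way in blue, we find that almost all pairs satisfy
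$$r(yz)\le2k+\frac{1-\bar d}4+o(1),\qquad b(yz)\le2k+\frac{1+\bar d}4+o(1).\tag{12}$$

Let $\mathbb E$ denote the mean over all ordered pairs of distinct vertices other than light partners. There are $N(N-2)+o(N)$ such pairs. We have
$$\sum_{y\ne z}r(yz)=\sum_vr(v)(r(v)-1)=\frac{N^3-4N^2+2N^2\bar d}4+O(N),$$
and light partners contribute $O(N^{3/2})$ to this sum. Therefore
$$\mathbb E\,r(yz)=2k+\frac{e-2+2\bar d}4+o(1),\qquad\mathbb E\,b(yz)=2k+\frac{e-2-2\bar d}4+o(1).\tag{13}$$
By (6), the pairs violating (12) raise these means by at most $o(1)$. Comparing (12) with (13) thus gives $|\bar d|\le1+o(1)$. Since $r(yz)$ and $b(yz)$ are integers, (12) now shows that
$$M_{yz}:=\max\big(r(yz),b(yz)\big)\le2k\quad\text{for almost all pairs.}$$

Put $\delta_{yz}=(d_y+d_z)/2$, which is an integer. By (1),
$$r(yz)+b(yz)=2M_{yz}-|\delta_{yz}-S_{yz}|.$$
The numbers $d_x$ take only $O(1)$ values, the colouring is balanced, and $\frac12(|\delta-1|+|\delta+1|)=\max(1,|\delta|)$. Hence
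$$\mathbb E|\delta_{yz}-S_{yz}|=\mathbb E\max(1,|\delta_{yz}|)+o(1).$$
Adding the two equations in (13), we arrive at
$$2\,\mathbb E(2k-M_{yz})+\mathbb E\big(\max(1,|\delta_{yz}|)-1\big)=-\frac e2+o(1).$$
The first term is at least $-o(1)$ and the second is non-negative. So $e=1$ is impossible, which proves the bound.

If $e=0$, both terms are $o(1)$. Then $M_{yz}=2k$ and $|\delta_{yz}|\le1$ for almost all pairs. For such a pair, (1) gives $r(yz)\ge b(yz)$ if $yz$ is blue, and $b(yz)\ge r(yz)$ if $yz$ is red. This proves (11). ∎

### 2.4 The extremal graphs

From now on $N=8k$. Call a pair $\{x,x'\}$ *perfect* if $S_{vx}=-S_{vx'}$ for all $v\ne x,x'$. Perfect pairs consist of partners, so they are disjoint.

**Lemma 5.** *All but $o(N)$ vertices lie in perfect pairs.*

*Proof.* By Lemma 3, it suffices to show that for each constant $K$ and large $N$, every pair of partners $\{x,x'\}$ with $\Delta_x\le K$ is perfect. By symmetry, let $xx'$ be red. Put $p_v=(S_{vx}+S_{vx'})/2$ for $v\ne x,x'$, and $p_x=p_{x'}=0$. The support $W$ of $p$ has at most $K$ elements. Suppose that $W\neq\emptyset$, and put
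$$\pi=\sum_vp_v,\qquad X_{yz}=\sum_{v\in\Gamma_r(yz)}p_v,\qquad Y_{yz}=\sum_{v\in\Gamma_b(yz)}p_v.$$

Let $y,z\notin W\cup\{x,x'\}$ be distinct. Every vertex $v$, including $x$ and $x'$, has $1+p_v$ red neighbours in $\{x,x'\}$. Therefore
$$r(yz)+X_{yz}=r(xyz)+r(x'yz)\le2k.$$
If moreover $y\in\Gamma_r(x)$ and $z\in\Gamma_b(x)$, then neither $x$ nor $x'$ lies in $\Gamma_b(yz)$, and so
$$b(yz)-Y_{yz}=b(xyz)+b(x'yz)\le2k.$$
By (11), $X_{yz}\le0$ for almost all blue pairs, and $Y_{yz}\ge0$ for almost all red pairs in $\Gamma_r(x)\times\Gamma_b(x)$.

Partition the vertices into a bounded number of classes according to their colours towards $W\cup\{x\}$. The functions $X$ and $Y$ are constant on each product of two classes, and the colouring is balanced. Hence both inequalities hold for almost all pairs in question, regardless of the colour of $yz$.

By (6), the mean of $X$ is $\pi/4+o(1)$. By (6) and (9), $c_{vx}=o(N)$ for every $v\in W$. Thus the mean of $Y$ over $\Gamma_r(x)\times\Gamma_b(x)$ is also $\pi/4+o(1)$. Since $X$ and $Y$ are bounded integers, we conclude that $\pi=0$ and that $X_{yz}=0$ for almost all pairs.

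Put $\rho_{uv}=c_{uv}/N$. Then $|\Gamma_r(u)\cap\Gamma_r(v)|=(1+\rho_{uv})N/4+O(1)$, also when $u=v$. Computing the mean of $X^2$ gives
$$o(1)=\sum_{u,v\in W}p_up_v(1+\rho_{uv})^2=2\sum_{u,v\in W}p_up_v\rho_{uv}+\sum_{u,v\in W}p_up_v\rho_{uv}^2.$$
The matrices $(\rho_{uv})$ and $(\rho_{uv}^2)$ are positive semidefinite, so both sums on the right are $o(1)$. Furthermore,
$$0\le\sum_{u,v\in W}\rho_{uv}=\sum_{u,v\in W}p_up_v\rho_{uv}+2\sum_{p_up_v=-1}\rho_{uv}.$$
As $\rho_{uv}\le o(1)$ for $u\ne v$, this forces $\rho_{uv}=o(1)$ whenever $p_up_v=-1$. But then $\sum p_up_v\rho_{uv}^2\ge|W|-o(1)$, a contradiction. ∎

**Lemma 6.** *For large $N$ and all distinct $y,z$ we have $r(yz),b(yz)\le2k$ and $d_y=\pm1$.*

*Proof.* By (1) and (6), at least $N/2-O(1)$ vertices $x$ satisfy $S_{xy}=-S_{xz}$. By Lemma 5 we can choose such an $x$ in a perfect pair $\{x,x'\}$ that avoids $y$ and $z$. Neither $x$ nor $x'$ is a common neighbour of $y$ and $z$ in either colour. Hence $r(yz)=r(xyz)+r(x'yz)\le2k$, and likewise in blue.

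The number $d_y$ is odd. By symmetry, it remains to exclude the case that $U=\Gamma_r(y)$ has at least $4k+1$ elements.

Each perfect pair avoiding $y$ has exactly one vertex in $U$. Let $J$ be the set of these vertices and $J'$ the set of their partners. For $j\in J$, the sum $r(yj)+r(yj')$ equals $|U|$ if $jj'$ is red and $|U|-1$ if $jj'$ is blue. This sum is at most $4k$. So $|U|=4k+1$, every edge $jj'$ is blue, and $r(yj)=r(yj')=2k$. In particular $\sum_{v\in U}S_{vj}=0$.

Let $j,l\in J$ be distinct. Divide the $4k-1$ vertices of $U\setminus\{j,l\}$ into four classes according to $(S_{vj},S_{vl})$. Each class lies in the common red neighbourhood of $y$, one of $j,j'$, and one of $l,l'$. So three classes have size $k$ and one has size $k-1$. Both $S_{vj}$ and $S_{vl}$ sum to $-S_{jl}$ over $U\setminus\{j,l\}$, so the small class has type $(S_{jl},S_{jl})$. It follows that
$$\sum_{v\in U}S_{vj}S_{vl}=-1.\tag{14}$$

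Next, every vertex has exactly one blue neighbour in each of $\{j,j'\}$ and $\{l,l'\}$. Hence
$$b(jl)+b(jl')+b(j'l)+b(j'l')=8k,$$
and all four terms equal $2k$. Thus $b(j)=b(jl)+b(jl')=4k$, so $d_j=-1$, and likewise $d_l=-1$. Now (1) gives
$$c_{jl}=-2S_{jl}.\tag{15}$$

Let $T$ be the $J\times J$ submatrix of $S$. The $J'\times J$ submatrix is then $-(T+I)$. Write $\equiv$ for equality up to a matrix of rank $o(N)$. Both $U\setminus J$ and $V\setminus(J\cup J')$ have size $o(N)$. So (14) and (15) give
$$T^2\equiv(4k+1)I,\qquad T^2+(T+I)^2\equiv(8k-1)I-2T.$$
Substituting the first relation into the second yields $T\equiv-I$. Hence $T^2\equiv I$, and so $4kI\equiv0$. This is impossible, since $|J|=N/2-o(N)$. ∎

**Theorem 7.** *For all large $n$, every $(K_{3,n};8n-8)$-graph is the double of a symmetric Hadamard matrix of order $4n-4$.*

*Proof.* By Lemma 6, $\hat S=S-\operatorname{diag}(d)$ is a symmetric matrix with entries $\pm1$ and zero row sums. Denote its rows by $\hat f_y$.

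If $yz$ is blue, then $\hat f_y$ and $\hat f_z$ are both $+1$ in exactly $r(yz)$ positions. So $\langle\hat f_y,\hat f_z\rangle=4r(yz)-N\le0$. If $yz$ is red, the same holds with $b(yz)$ in place of $r(yz)$. Therefore
$$\hat S^2=N(I-A),$$
where $A$ is a non-negative symmetric matrix with zero diagonal and all row sums equal to $1$.

Let $\{x,x'\}$ be perfect. Then $d_x+d_{x'}=2S_{xx'}$, so $d_x=d_{x'}=S_{xx'}$. This gives $\hat f_{x'}=-\hat f_x$ and $A_{xx'}=1$. With $\mathbf e_x$ denoting a standard basis vector, we have $\hat S^2\mathbf e_x=N(\mathbf e_x-\mathbf e_{x'})$. Multiplying by $\hat S$ gives $\hat S^2\hat f_x=2N\hat f_x$, that is,
$$A\hat f_x=-\hat f_x.$$
The rows of $A$ are probability vectors and the entries of $\hat f_x$ are $\pm1$. So $A_{yz}>0$ forces $\hat S_{xy}=-\hat S_{xz}$.

By Lemma 5 this conclusion holds for all but $o(N)$ vertices $x$. Hence $A_{yz}>0$ implies $A_{yz}\ge1-o(1)$. Each row of $A$ therefore has a single non-zero entry, which equals $1$. In other words, the rows of $\hat S$ come in opposite pairs, and rows from different pairs are orthogonal.

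Choose one vertex from each pair, and let $H$ be the corresponding principal submatrix of $\hat S$. Then $H$ is a symmetric Hadamard matrix of order $4k$, and the colouring is its double. ∎

## 3 Lower bounds

### 3.1 Doubles of Hadamard matrices

The following lemma adapts the construction of [2].

**Lemma 8.** *The double of a symmetric Hadamard matrix $H$ of order $4k$ is a $(K_{3,k+1};8k)$-graph.*

*Proof.* Consider three rows of the matrix that defines the double. If two of them are opposite, there is no column in which all three agree.

Otherwise their first halves $u,v,w$ are pairwise orthogonal. These halves all agree in
$$\tfrac14\sum_i(1+u_iv_i+u_iw_i+v_iw_i)=k$$
columns. Each such column and its negative in the second half give one column of three $+1$'s and one of three $-1$'s. So the three vertices have at most $k$ common neighbours in each colour. ∎

Paley's constructions [14] give symmetric Hadamard matrices of order $2(q+1)$ for prime powers $q\equiv1\pmod4$, and of order $q+1$ for prime powers $q\equiv3\pmod4$. In the second case, one borders the matrix $(\chi(x+y))_{x,y\in\mathbb F_q}$ with ones, where $\chi$ is the quadratic character with $\chi(0)$ replaced by $-1$. Kronecker products of symmetric Hadamard matrices are again symmetric Hadamard matrices. In particular, all powers of two occur as orders, and so does $2(q+1)$ for every odd prime power $q$.

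### 3.2 Other graphs

To cover every $n$, we delete vertices at random.

**Lemma 9.** *Suppose that in a colouring of $K_{N+g}$, any $m$ vertices have at most $\lambda(N+g)$ common neighbours in each colour. Then there are $N$ vertices inducing a colouring in which any $m$ vertices have at most $\lambda N+\sqrt{mg\ln(N+g)}$ common neighbours in each colour.*

*Proof.* We may assume that $g\ge1$. Delete a uniformly random set of $g$ vertices. Each common neighbourhood keeps at most $\lambda N$ vertices in expectation. By Hoeffding's inequality for sampling without replacement [9], it exceeds the stated bound with probability at most $(N+g)^{-2m}$. There are at most $2\binom{N+g}m$ common neighbourhoods to consider, so some choice of deleted vertices works. ∎

We use two standard facts about primes.

- For large $x$, the interval $[x-x^{0.525},x]$ contains a prime [1].
- For large $N$, the interval $[N,N+N/\ln N]$ contains a prime $p\equiv1\pmod4$. This follows from the prime number theorem for progressions with its classical error term.

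For such a prime $p$, the Paley colouring of $\mathbb F_p$ makes $xy$ red when $x-y$ is a square. By Weil's bound, any $m$ of its vertices have $2^{-m}p+O_m(\sqrt p)$ common neighbours in each colour [3].

### 3.3 Results

**Theorem 10.** *There is an $n_0$ such that for all $n\ge n_0$,*
$$R(K_{3,n},K_{3,n})\le8n-7,$$
*with equality if and only if there is a symmetric Hadamard matrix of order $4n-4$. When equality holds, the extremal Ramsey graphs are exactly the doubles of these matrices.*

*Proof.* The inequality is Theorem 4. Equality holds exactly when a $(K_{3,n};8n-8)$-graph exists. By Theorem 7 and Lemma 8, these graphs are precisely the doubles. ∎

**Corollary 11.** *If $n\ge n_0$ and $2n-3$ or $4n-5$ is a prime power, or $n-1$ is a power of two, then $R(K_{3,n},K_{3,n})=8n-7$. For all $n$ we have $R(K_{3,n},K_{3,n})\ge8n-O(n^{0.27})$.*

*Proof.* The first statement follows from Theorem 10 and the matrices of Section 3.1.

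For the second, let $N$ be large and choose a prime $q$ with $N\le4(q+1)\le N+O(N^{0.525})$. Apply Lemma 9 with $\lambda=1/8$ to the double of a symmetric Hadamard matrix of order $2(q+1)$. This gives a colouring of $K_N$ in which every triple has at most $N/8+O(N^{0.27})$ common neighbours in each colour. ∎

**Theorem 12.** *For every $m\ge4$ there are constants $\varepsilon_m,C_m>0$ such that for all large $n$,*
$$2^mn-C_m\sqrt n\le R(K_{m,n},K_{m,n})\le2^mn-\varepsilon_m\sqrt n.$$

*Proof.* The upper bound is Theorem 2. For the lower bound, apply Lemma 9 to the Paley colouring of $\mathbb F_p$, where $p\equiv1\pmod4$ and $N\le p\le N+N/\ln N$. In the resulting colouring of $K_N$, any $m$ vertices have at most $2^{-m}N+O(\sqrt N)$ common neighbours in each colour. This is less than $n$ when $N=\lceil2^mn-C_m\sqrt n\rceil$ and $C_m$ is large enough. ∎

Table 1 places these results next to the known case $m=2$.

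| $m$ | Upper bound | When it is attained | Reference |
|---|---|---|---|
| $2$ | $4n-2$ | exactly when a strongly regular graph with parameters $(4n-3,2n-2,n-2,n-1)$ exists | [6] |
| $3$ | $8n-7$ | exactly when a symmetric Hadamard matrix of order $4n-4$ exists | Theorem 10 |
| $\ge4$ | $2^mn-\varepsilon_m\sqrt n$ | always, up to the value of $\varepsilon_m$ | Theorem 12 |

**Table 1:** The Ramsey numbers $R(K_{m,n},K_{m,n})$ for fixed $m$ and large $n$.

By Theorem 10, the formula $R(K_{3,n},K_{3,n})=8n-7$ holds for all large $n$ if and only if symmetric Hadamard matrices exist in all large orders divisible by four. Lemma 8, applied with orders $12$ and $16$, also gives computer-free proofs of the lower bounds $R(K_{3,4})\ge25$ and $R(K_{3,5})\ge33$ from [7].

## 4 Further research

We have not computed $n_0$, so Theorem 10 does not settle any particular small case. Some condition on $n$ is needed, because $R(K_{3,3})=18>8\cdot3-7$. The values for $n=4$ and $n=5$ suggest that $n=3$ is the last exception.

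**Problem 1.** Is $R(K_{3,n},K_{3,n})\le8n-7$ for every $n\ge4$?

For $m\ge4$ our arguments determine the order of the second term but not its coefficient.

**Problem 2.** Does $\big(16n-R(K_{4,n},K_{4,n})\big)/\sqrt n$ converge, and if so, to what limit?

## References

[1] R. C. Baker, G. Harman and J. Pintz. The difference between consecutive primes, II. *Proc. London Math. Soc.* 83 (2001).

[2] L. W. Beineke and A. J. Schwenk. On a bipartite form of the Ramsey problem. In *Proceedings of the Fifth British Combinatorial Conference*, 1976.

[3] B. Bollobás and A. Thomason. Graphs which contain all small graphs. *European J. Combin.* 2 (1981).

[4] F. R. K. Chung and R. L. Graham. On multicolor Ramsey numbers for complete bipartite graphs. *J. Combin. Theory Ser. B* 18 (1975).

[5] P. Delsarte, J.-M. Goethals and J. J. Seidel. Spherical codes and designs. *Geom. Dedicata* 6 (1977).

[6] G. Exoo, H. Harborth and I. Mengersen. On Ramsey numbers of $K_{2,n}$. In *Graph Theory, Combinatorics, Algorithms, and Applications*, SIAM, 1991.

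[7] J. Goedgebeur and S. Van Overberghe. New bounds for Ramsey numbers $R(K_k-e,K_l-e)$. *Discrete Appl. Math.* 307 (2022).

[8] H. Harborth and I. Mengersen. The Ramsey number of $K_{3,3}$. In *Graph Theory, Combinatorics, and Applications*, Vol. 2, Wiley, 1991.

[9] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963).

[10] R. W. Irving. A bipartite Ramsey problem and the Zarankiewicz numbers. *Glasgow Math. J.* 19 (1978).

[11] T. Kővári, V. T. Sós and P. Turán. On a problem of K. Zarankiewicz. *Colloq. Math.* 3 (1954).

[12] B. Lidický and F. Pfender. Semidefinite programming and Ramsey numbers. *SIAM J. Discrete Math.* 35 (2021).

[13] R. Lortz and I. Mengersen. Off-diagonal and asymptotic results on the Ramsey number $r(K_{2,m},K_{2,n})$. *J. Graph Theory* 43 (2003).

[14] R. E. A. C. Paley. On orthogonal matrices. *J. Math. Phys.* 12 (1933).

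[15] S. P. Radziszowski. Small Ramsey numbers. *Electron. J. Combin.*, Dynamic Survey DS1.

[16] R. A. Rankin. The closest packing of spherical caps in $n$ dimensions. *Proc. Glasgow Math. Assoc.* 2 (1955).

[17] A. Thomason. On finite Ramsey numbers. *European J. Combin.* 3 (1982).
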